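\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\Trc}{\Tr^{\circ}}

\begin{document}

\begin{center}
{\LARGE\bf Handles, matter loops and random matrices\\[2mm] in sine dilaton gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We define sine dilaton gravity with matter on every oriented surface with boundary, using the discrete lengths of its canonical quantization. The amplitude is a sum over arrangements of open and closed chords, modulo the mapping class group. We show that cutting this sum along a geodesic inserts the identity of the chord Hilbert space. We then prove, to all orders in the crossing weights, that it equals the genus expansion of the q-deformed multi-matrix model. This holds for any genus, number of boundaries, matter content and operator insertions, with all matter loops included.

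The Hagedorn factor found in the double trumpet of that model counts the orderings of parallel closed chords. Higher topologies cause no further divergence: for non-negative weights, all amplitudes converge exactly when $\sum_j q_{ij}<1$ for every species $i$.
\end{abstract}

\section{Introduction}

Sine dilaton gravity is the two-dimensional model with bulk action
\begin{equation}
I=\frac12\int \mathrm d^2x\sqrt g\,\big(\Phi R+2\sin\Phi\big)\,.\label{action}
\end{equation}
On the disk it reproduces double-scaled SYK (DSSYK) \cite{BMP,BLMPP1}. The periodicity of the dilaton makes geodesic lengths discrete, and these lengths count the chords of DSSYK \cite{BINT,Lin}. Blommaert, Levine, Mertens, Papalini and Parmentier \cite{BLMPP2} quantized the closed channel and obtained
\begin{equation}
Z_\text{wormhole}(\beta_1,\beta_2)=\sum_{b\ge1} b\,I_b(\beta_1/\hbar)\,I_b(\beta_2/\hbar)\,.\label{old}
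\end{equation}
This is the leading connected correlator of a finite-cut matrix integral. They proposed that the theory has an all-genus definition dual to the q-deformed matrix model of Jafferis, Kolchmeyer, Mukhametzhanov and Sonner \cite{JKMS}. Their canonical method stops at the cylinder.

Without matter, the matrix side is now well understood. Its discrete volumes \cite{OkuVol} obey a Mirzakhani-type recursion and tend to Weil--Petersson volumes \cite{GMM,DN}, and a worldsheet dual has been proposed for general one-matrix models \cite{GGM}. The relation to sine dilaton gravity at higher genus is described as open in \cite{AB,Bec}. Budd \cite{Budd} proved that the boundary metrics of the planar diagrams of this model obey the chord rules, and asked for an analogue on other topologies.

With matter, the dual is a multi-matrix model with an infinite non-commutative potential. Wormholes threaded by a matter line were studied in \cite{OkuMat,CR}, and Beccaria \cite{Bec} decomposed them using chord diagrams on the annulus, in the model with Gaussian matter. For the full model, \cite{JKMS} found that matter loops multiply the double trumpet by a factor with a Hagedorn pole. They asked for an independently defined bulk theory producing it, and \cite{BLMPP2} asked for its meaning in sine dilaton gravity.

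We give such a bulk theory and prove that it is dual to the full model on all oriented surfaces with boundary.

\subsection{Summary and structure}

A \emph{chord geometry} is an arrangement of coloured arcs and closed curves on a surface. It \emph{fills} if it cuts the surface into disks. In \textbf{section \ref{sec:geom}} we define the amplitude with genus $g$ and $n$ boundaries as
\begin{equation}
Z_{g,n}=\sum_{\text{filling geometries}/\Mod}\ \ \prod_{\text{crossings}}q_{ij}\,,\label{def}
\end{equation}
where $\Mod$ is the mapping class group. On the disk these are the DSSYK chord rules. In \textbf{section \ref{sec:cut}} we show that \eqref{def} can be cut along any simple geodesic arc using the inner product of the chord Hilbert space.

Our main result is proved in \textbf{section \ref{sec:loop}}. Up to constants and commutators, there is a unique single-trace potential $V=\frac12\sum_iX_i^2+O(q)$ whose planar correlators are those of DSSYK with matter. This requirement is what defines the q-deformed model of \cite{JKMS}. For $D\times D$ Hermitian matrices with weight $e^{-D\Tr V}$, we prove that
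\begin{equation}
\boxed{\av{\Tr f_1\cdots\Tr f_n}_\text{conn}=\sum_{g\ge0}D^{2-2g-n}\,Z_{g,n}(f_1,\dots,f_n)}\label{main}
\end{equation}
as formal power series in the $q_{ij}$, for all $n\ge1$ and all non-commutative polynomials $f_k$. Equation \eqref{old} is the case $g=0$, $n=2$ without matter.

In \textbf{section \ref{sec:matter}} we evaluate the wormhole with all matter loops and determine when the amplitudes converge. Two geometric arguments are placed in the appendices.

We stress that \eqref{def} is a definition of the bulk path integral in discrete variables. We prove that it has the correct disk, trumpet, wormhole and gluing along open slices. We do not derive it from a continuum measure for \eqref{action}. This and other limitations are discussed in \textbf{section \ref{sec:end}}.

\subsection{Background and notation}

Chords have colours $i=0,\dots,r$. Colour $0$ is the Hamiltonian and the others are matter operators. A crossing has weight $q_{ij}=q_{ji}$. In DSSYK $q_{ij}=e^{-\hbar\Delta_i\Delta_j}$ with $\Delta_0=1$, but we keep the weights independent. The conventions of \cite{BLMPP2} correspond to
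\begin{equation}
q_{00}=e^{-\hbar}\,,\qquad H=-\tfrac12\sqrt{1-q_{00}}\,X_0\,.
\end{equation}

Until section \ref{sec:matter} the $q_{ij}$ are formal variables, $O(q^k)$ refers to total degree, and limits are taken order by order. By a polynomial we mean a power series in the $q_{ij}$ whose coefficients are polynomials in the non-commuting $X_i$. We identify words $u$ in the colours with monomials. The reversed word is $\bar u$, and $f\mapsto f^*$ is the linear extension of reversal. Summing over all factorizations $f=f'X_if''$, we write
\begin{equation}
\partial_if=\sum f'\otimes f''\,,\qquad \nabla_if=\sum f''f'\,.
\end{equation}

The matrix integral is defined by expanding around the Gaussian. Let $\mathcal O=\prod_j\Tr h_j$, and let $\mathcal O_j$ omit the $j$-th factor. With $\xi_i=\nabla_iV$, integration by parts gives the loop equations
\begin{equation}
D\av{\Tr(\xi_ip)\,\mathcal O}=\av{(\Tr\otimes\Tr)(\partial_ip)\,\mathcal O}+\sum_j\av{\Tr(p\,\nabla_ih_j)\,\mathcal O_j}\,.\label{loop}
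\end{equation}
Together with $\Tr1=D$, these determine all correlators. Indeed $\xi_i=X_i+O(q)$, so they express each coefficient through coefficients of lower order in $q$, or of the same order and lower degree in $X$.

\section{Chord geometries}\label{sec:geom}

In this section we define the bulk sum and describe its open and closed geodesic boundaries.

\subsection{The sum over geometries}

Let $\Sigma$ be a compact oriented surface with $n\ge1$ labelled boundary circles. Write a word on each circle as a sequence of coloured marked points. A chord geometry $G$ consists of the following.
\begin{enumerate}
\item A pairing of the marked points by arcs. Each arc joins two points of equal colour and is specified up to homotopy with fixed ends.
\item Finitely many homotopy classes of primitive, non-contractible, unoriented closed curves. Each class carries a \emph{stack} of parallel coloured copies. The order of the colours across the stack is part of the data.
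\end{enumerate}
To count crossings, give $\Sigma$ an auxiliary hyperbolic metric with strictly convex boundary. Draw the chords as geodesics, separating the copies in a stack slightly. Two lifts to the universal cover cross exactly when their endpoints alternate, so the metric drops out. The weight $w(G)$ is the product of $q_{ij}$ over all crossings on $\Sigma$, including self-crossings.

The \emph{length} of a curve is the number of times its geodesic representative crosses a chord. Then $G$ fills exactly when every non-contractible closed curve has positive length. Let $\Mod$ be the mapping class group fixing $\partial\Sigma$ pointwise. We define $Z_{g,n}$ as the sum of $w(G)$ over $\Mod$-orbits of filling geometries, extended linearly in the boundary words. We abbreviate
\begin{equation}
\tau=Z_{0,1}\,,\qquad C=Z_{0,2}\,.
\end{equation}

We will use three basic facts.
\begin{enumerate}
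\item A filling geometry with $K$ crossings is a cell decomposition with $K$ interior vertices. For given boundary words, only finitely many surfaces and orbits therefore contribute at each order.
\item The amplitudes are cyclic in each word. They vanish if some word is empty, except that $\tau(1)=1$.
\item A filling geometry has trivial stabilizer. Only finitely many arcs with given ends have length below a given bound, so the stabilizer is finite, and $\Mod$ is torsion-free \cite{FM}.
\end{enumerate}

From now on, $\av{\Tr f_1\cdots\Tr f_n}$ denotes the chord sum over all surfaces with these boundaries and no closed components, weighted by $D^{\chi}$. In particular $\Tr1=D$. To prove \eqref{main} we must show that this bracket satisfies \eqref{loop}.

\subsection{Open geodesic boundaries}\label{sec:wick}

Define the Wick polynomials \cite{BS} by $W(\emptyset)=1$ and
\begin{equation}
X_iW(u)=W(iu)+\sum_{k:\,u_k=i}q_{iu_1}\cdots q_{iu_{k-1}}\,W(u\setminus u_k)\,.\label{wick}
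\end{equation}
On any surface, inserting $W(u)$ is the same as inserting $u$ and forbidding arcs that can be homotoped into this stretch of boundary. To see this, add a point of colour $i$ in front of a stretch with no such arc. Either the longer stretch has none, or the new point is joined along the boundary to the $k$-th point. That arc crosses exactly the $k-1$ chords in between and does not affect filling. This is \eqref{wick}. So $W(u)$ creates a geodesic boundary segment of length $N=|u|$.

We have $W(u)^*=W(\bar u)$, and the disk gives the inner product
\begin{equation}
\tau\big(W(u)^*\,W(v)\big)=P(u,v)=\sum_{\sigma:\,u\to v}\ \prod_{\text{inversions of }\sigma}q_{ij}\,,\label{gram}
\end{equation}
where $\sigma$ runs over colour-preserving bijections. The spaces $\mathcal F_N$ spanned by the $W(u)$ with $|u|=N$ are mutually orthogonal. Since $P=1+O(q)$, it is invertible. For one colour, $\bigoplus_N\mathcal F_N$ is the Hilbert space of two-sided slices in sine dilaton gravity, with length $\hbar N$ \cite{BLMPP1}. With matter it is the chord Hilbert space of \cite{Lin}.

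\subsection{Trumpets}\label{sec:trumpet}

Fix a boundary circle of a connected surface other than the disk. Call an arc \emph{peripheral} if it can be homotoped into this circle. The lifts of the peripheral arcs form a periodic partial matching of the lifted marked points. They cross each other, and they cross the chords ending at the unmatched points that they pass over. They cross nothing else, and deleting them does not affect filling.

Let $N(u)$ denote the boundary word $u$ with peripheral arcs forbidden. It describes a closed geodesic boundary, or neck. Summing over periodic matchings writes any word $w$ as $N(w)$ plus shorter necks, with coefficients independent of the rest of the surface. This relation is triangular and can be inverted, which has two consequences.
\begin{enumerate}
\item Each $N(u)$ is a polynomial insertion. The necks of non-empty cyclic words form a basis of polynomials modulo commutators and constants.
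\item Imposing any condition on the peripheral arcs of a boundary word again gives a polynomial insertion, the same one on every surface other than the disk.
\end{enumerate}

For $X_0^\ell$ we can do the sum. The count is that of periodic juggling patterns \cite{ER}. Fix the $k<\ell/2$ points at which peripheral arcs start, going in the positive direction, and let $F$ be the total weight of the matchings. Take a starting point followed by a non-starting point. If they are joined directly, delete them. Otherwise their chords cross, and swapping the two points removes that crossing. Hence
\begin{equation}
F=F_\text{deleted}+q_{00}F_\text{swapped}\,,
\end{equation}
whose unique solution with $F=1$ at $k=0$ is $F=(1-q_{00})^{-k}$. There are $\binom\ell k$ choices of starting points. Summing the exponential series gives, away from the disk,
\begin{equation}
\Tr e^{-\beta H/\hbar}=\sum_{b\ge1}b\,I_b(\beta/\hbar)\,\Tr\mathcal N_b\,,\qquad \mathcal N_b=\frac1b(1-q_{00})^{b/2}N(X_0^b)\,.\label{trumpet}
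\end{equation}
This is the trumpet of \cite{OkuEOW,BLMPP2}, and it is not corrected by matter.

\section{Cutting along geodesics}\label{sec:cut}

We next show that the chord sum factorizes on open slices, and use this to write the cylinder as a trace.

\subsection{The gluing law}

Let $a$ be a simple arc whose ends avoid the marked points. Cutting along $a$ gives a surface $\Sigma'$ with two new sides, and cuts the chords of $G$ into pieces. The \emph{shadow} of $G$ records the colour and homotopy class of each piece, with its ends free to slide along the two sides. It also records the stacks that miss $a$. It forgets the order in which the pieces meet $a$ and how they are reconnected. A geometry $G'$ on $\Sigma'$, with $W(u)$ on one side and $W(\bar v)$ on the other, has a shadow in the same sense.

For every shadow $\mathcal S$ with $N$ ends on each side,
\begin{equation}
\boxed{\sum_{G\text{ with shadow }\mathcal S}w(G)=\sum_{|u|=|v|=N}P^{-1}(u,v)\sum_{G'\text{ with shadow }\mathcal S}w(G')}\label{cut}
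\end{equation}
The proof is in appendix \ref{app:cut}. Thus cutting along $a$ inserts the identity operator of the chord Hilbert space. Any condition or weight that depends only on the shadow may be included on both sides.

This law explains why stacks must be ordered. For closed chords around an annulus, cut radially, the right side is $\tr(P^{-1}P)$, which counts words.

The law also descends to orbits. The stabilizer of $a$ in $\Mod(\Sigma)$ is $\Mod(\Sigma')$. A shadow that fills $\Sigma'$ has trivial stabilizer, since it comes from finitely many filling $G'$. Summing \eqref{cut} over one shadow in each filling orbit therefore counts each corresponding orbit of $G$ and of $G'$ once.

\subsection{The cylinder as a trace}

Let $L_f$ and $R_h$ be left and right multiplication on the chord Hilbert space, and let $\Pi$ project onto $\bigoplus_{N\le M}\mathcal F_N$. We claim that
\begin{equation}
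C(f,h)=\lim_{M\to\infty}\tr\big(\Pi\,R_h\,(1-\Pi)\,L_f\,\Pi\big)\,.\label{trace}
\end{equation}

Let $a_k$ be the images of a radial arc under the Dehn twist, and let $\ell_k$ be their lengths. Consecutive arcs $a_0$ and $a_1$ cut the annulus into two disks, one containing $f$ and one containing $h$. Applying \eqref{cut} to both arcs shows that the trace in \eqref{trace} is the sum of $w(G)$ over all geometries with $\ell_0\le M<\ell_1$, without any quotient.

An arc joining the two boundaries contributes $|k-k_0|$ to $\ell_k$, for some integer $k_0$. All other chords contribute constants. If $G$ does not fill, $\ell_k$ is constant and $G$ drops out. If $G$ fills, $\ell_k$ is convex and grows in both directions. Exactly one $k$ then satisfies $\ell_k\le M<\ell_{k+1}$, as soon as $M\ge\min_k\ell_k$. In the limit each filling orbit is counted once, which proves \eqref{trace}.

\section{Loop equations}\label{sec:loop}

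We first derive a recursion for the chord sum. It differs from \eqref{loop} by one term, whose coefficient is independent of the topology. We then show that this coefficient vanishes by evaluating it on the cylinder. We write
\begin{equation}
\Trc z=\Tr z-D\,\tau(z)\,,
\end{equation}
which removes the surfaces on which this boundary bounds a disk.

\subsection{Following one chord}

Consider $\av{\Tr(X_if)\,\mathcal O}$ with monomial insertions. Call the first point the root, and let $c$ be the arc starting there. As in the identities of McShane and Mirzakhani \cite{McS,Mir}, we follow $c$ until it reaches the boundary or meets itself. Either event selects a simple arc $a$.

\begin{enumerate}
\item \textbf{The chord is simple.} Delete $c$ and let $a$ be the arc it followed. The crossings of $c$ give a factor $q_i(u)=\prod_kq_{iu_k}$, where $u$ lists the chords crossing $a$. By \eqref{cut}, the two sides of the cut carry
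\begin{equation}
\Xi_i=\sum_{u,v}q_i(u)\,P^{-1}(u,v)\,W(u)\otimes W(\bar v)=\sum s\otimes t\,.
\end{equation}
This tensor is symmetric and equals $1\otimes1+O(q)$. Set
\begin{equation}
p=\sum s\,f\,t\,.\label{p}
\end{equation}
If $c$ ends on its own boundary, we obtain $\sum\Tr(sf')\Tr(f''t)$. If it ends on $h_j$, we obtain $\Tr(p\,\nabla_ih_j)$.

\item \textbf{The chord meets itself.} Up to its first self-crossing, $c$ traces an embedded lasso. The boundary of a thin neighbourhood of the lasso contains a simple arc $a$ with one end on each side of the root. Cutting along $a$ splits the boundary circle in two. The inner circle contains the root and one side. The outer circle contains $f$ and the other side.

Appendix \ref{app:lasso} shows that $c$ selects a given $a$ exactly when the inner circle does not bound a disk and the piece starting at the root is peripheral and passes over the root again. This is a condition on the shadow, so \eqref{cut} applies. By section \ref{sec:trumpet}, the insertion $X_iW(u)$ subject to this condition is a polynomial $\lambda_i(u)$ independent of the surface. We obtain
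\begin{equation}
\sum_{u,v}P^{-1}(u,v)\,\Tr\big(fW(\bar v)\big)\,\Trc\lambda_i(u)\,.\label{lasso}
\end{equation}
This sum converges order by order. Every chord ending on the inner side is either non-peripheral or passes over the root, and in both cases it crosses the root arc. Hence $\lambda_i(u)=O(q^{|u|/2})$.
\end{enumerate}

In both cases, $G$ fills $\Sigma$ exactly when the shadow fills $\Sigma'$. A closed curve in $\Sigma'$ has the same length before and after cutting. Conversely, a closed geodesic of length zero misses $c$, so it misses $a$ and lies in $\Sigma'$.

Since $G$ determines $a$, orbits of $G$ are the same as orbits of pairs $(G,a)$. Orbits of $a$ are classified by the topological type of $\Sigma'$, and each allowed type occurs once. Cutting raises $\chi$ by one. Therefore
\begin{equation}
D\av{\Tr(X_if)\,\mathcal O}=\sum\av{\Tr(sf')\Tr(f''t)\,\mathcal O}+\sum_j\av{\Tr(p\,\nabla_ih_j)\,\mathcal O_j}+\av{\eqref{lasso}\ \mathcal O}\,.\label{rec}
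\end{equation}

\subsection{The disk determines the potential}

The first term on the right of \eqref{rec} is the part of $(\Tr\otimes\Tr)\partial_ip$ in which the derivative acts on $f$. The terms in which it acts on $s$ or $t$ have the form $\Tr(fy)\Tr z$, with $y$ and $z$ independent of $f$. Add and subtract these terms, and split $\Tr z=\Trc z+D\tau(z)$. The part proportional to $D$ changes $X_i$ on the left of \eqref{rec} into $X_i+\kappa_i$, with $\kappa_i=O(q)$.

Define $\xi_i=X_i+O(q)$ by $\sum t\,\xi_i\,s=X_i+\kappa_i$, so that $\Tr((X_i+\kappa_i)f)=\Tr(\xi_ip)$. Then \eqref{rec} becomes
\begin{equation}
D\av{\Tr(\xi_ip)\,\mathcal O}-\av{(\Tr\otimes\Tr)(\partial_ip)\,\mathcal O}-\sum_j\av{\Tr(p\,\nabla_ih_j)\,\mathcal O_j}=\sum\av{\Tr(fy)\,\Trc z\ \mathcal O}\,.\label{defect}
\end{equation}
The tensor $E_i=\sum y\otimes z$ on the right collects \eqref{lasso} and the remaining derivative terms. It depends on neither $f$ nor $\mathcal O$. The map $f\mapsto p$ is the identity plus $O(q)$, so $p$ is arbitrary.

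For $\mathcal O=1$ the right side of \eqref{defect} is $O(D^0)$. At order $D^2$ we find
\begin{equation}
\tau(\xi_ip)=(\tau\otimes\tau)(\partial_ip)\,.\label{planar}
\end{equation}
So the $\xi_i$ are Voiculescu's conjugate variables \cite{Voi}. This construction of them from $\Xi_i$ is due to Dabrowski \cite{Dab}; see \cite{NZ} for unequal weights and \cite{MS} for explicit formulas.

Now put $p=X_if-fX_i$ in \eqref{planar} and sum over $i$. By cyclicity the right side telescopes to zero. Since \eqref{gram} is non-degenerate, $\sum_iX_i\xi_i=\sum_i\xi_iX_i$. The degree $d$ part $S_d$ of this sum is thus invariant under cyclic rotation, and
\begin{equation}
V=\sum_dS_d/d\qquad\text{satisfies}\qquad\nabla_iV=\xi_i\,.
\end{equation}
Any potential with planar correlators $\tau$ must obey \eqref{planar}, which fixes its cyclic gradient. This gives the uniqueness stated in the introduction.

\subsection{The cylinder obeys its loop equation}

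Fix $i$, write $\partial_ih=\sum h'\otimes h''$, and set $h_L=\sum\tau(h'')\,h'$ and $h_R=\sum\tau(h')\,h''$. We will show that
\begin{equation}
C\big(f,\ h\xi_i-h_L-h_R\big)=\tau(h\,\nabla_if)\,.\label{cyl}
\end{equation}
The idea is that \eqref{trace} defines a trace on an algebra of operators acting from the right.

Split $L_{X_j}=l_j^++l_j^-$ and $R_{X_j}=r_j^++r_j^-$ into the parts that raise and lower $N$. By \eqref{wick} and its mirror image, the only non-zero commutators between left and right operators are
\begin{equation}
[l_j^-,r_j^+]\,W(u)=[r_j^-,l_j^+]\,W(u)=q_j(u)\,W(u)\,.\label{comm}
\end{equation}
These are $O(q^N)$ on $\mathcal F_N$. Let $\mathcal M$ be the algebra generated by the $r_j^\pm$, completed in $q$. For fixed $f$ and $T\in\mathcal M$, define
\begin{equation}
\omega(T)=\lim_{M\to\infty}\tr\big(\Pi\,T\,(1-\Pi)\,L_f\,\Pi\big)\,,\qquad\text{so that}\qquad\omega(R_h)=C(f,h)\,.
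\end{equation}

We first check that $\omega$ exists and vanishes on commutators. Let $T$ be a monomial in the $r_j^\pm$ that lowers $N$ by $k$. If $k\le0$, the trace is zero. Otherwise it is
\begin{equation}
\sum_{N=M-k+1}^{M}t_N\,,\qquad t_N=\tr_{\mathcal F_N}\big(T\,L_f^{(k)}\big)\,,
\end{equation}
where $L_f^{(k)}$ is the part of $L_f$ that raises $N$ by $k$. Move the leftmost factor of $T$ around the trace and through $L_f^{(k)}$. This rotates $T$ cyclically and shifts $N$ by one, with an error $O(q^{N-\text{const}})$ by \eqref{comm}. Doing so for every factor gives $t_{N+k}-t_N\to0$. The sum over $k$ consecutive values of $N$ therefore converges, and its limit is unchanged by a cyclic rotation of $T$. By linearity and continuity,
\begin{equation}
\omega\big([T,T']\big)=0\qquad\text{for all }T,T'\in\mathcal M\,.\label{tracial}
\end{equation}

Next, for a polynomial $e$ with $\partial_ie=\sum e'\otimes e''$, define
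\begin{equation}
K_h\,e=\sum\tau(e''h)\,e'\,.
\end{equation}
This operator strictly lowers $N$. Let $\dagger$ be the adjoint for \eqref{gram}. The Leibniz rule, its adjoint, and \eqref{planar} applied to a product give respectively
\begin{equation}
K_h=K_1R_h-R_{h_L}\,,\qquad K_{h^*}^\dagger=R_hK_1^\dagger-R_{h_R}\,,\qquad R_{\xi_i}=K_1+K_1^\dagger\,.\label{three}
\end{equation}
By the last relation, $K_1$ and $K_1^\dagger$ are the lowering and raising parts of $R_{\xi_i}$. So all these operators lie in $\mathcal M$. Since $R_{h\xi_i}=R_{\xi_i}R_h$, the relations combine to
\begin{equation}
R_{h\xi_i-h_L-h_R}=K_h+K_{h^*}^\dagger+[K_1^\dagger,R_h]\,.
\end{equation}

Apply $\omega$. The second term raises $N$ and gives zero. The third gives zero by \eqref{tracial}. For the first, $\Pi K_h\Pi=K_h\Pi$ implies
\begin{equation}
\tr\big(\Pi K_h(1-\Pi)L_f\Pi\big)=\tr\big(\Pi\,[K_h,L_f]\,\Pi\big)\,.
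\end{equation}
The commutator acts as $e\mapsto\sum\tau(f''eh)\,f'$. It has finite rank and trace $\sum\tau(f''f'h)=\tau(h\nabla_if)$. This proves \eqref{cyl}.

\subsection{All topologies}

Take $\mathcal O=\Trc h$ in \eqref{defect} and extract the coefficient of $D$. The terms containing $Z_{1,1}(h)$ cancel by \eqref{planar}, leaving
\begin{equation}
C\big(\xi_ip-p_L-p_R,\ h\big)-\tau(p\,\nabla_ih)=\sum\tau(fy)\,C(z,h)\,.
\end{equation}
The left side vanishes by \eqref{cyl}, because $C$ is symmetric and cyclic. Hence
\begin{equation}
\sum\tau(fy)\,C(z,h)=0\qquad\text{for all }f,h\,.\label{zero}
\end{equation}

At $q=0$, the matrix \eqref{gram} is the identity, and $C(N(u),N(\bar v))$ is the number of rotations taking $u$ to $v$. So at $q=0$, $\tau$ is non-degenerate on polynomials, and $C$ is non-degenerate on polynomials modulo commutators and constants.

Reduce the second factor of $E_i$ modulo commutators and constants, and suppose the result is non-zero. Its lowest coefficient in $q$ is a finite non-zero tensor. By \eqref{zero} it is annihilated by two non-degenerate pairings, which is a contradiction.

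The insertion $\Trc z$ vanishes on commutators and constants. The right side of \eqref{defect} is therefore zero for every $\mathcal O$. The chord sum obeys the loop equations \eqref{loop}, whose solution is unique. Taking connected parts proves \eqref{main}.

\section{Matter loops}\label{sec:matter}

We now draw some consequences. By \eqref{trumpet}, every amplitude with thermal boundaries, other than the disk, decomposes as
\begin{equation}
Z_{g,n}(\beta_1,\dots,\beta_n)=\sum_{b_1,\dots,b_n\ge1}V_{g,n}(b_1,\dots,b_n)\prod_kb_k\,I_{b_k}(\beta_k/\hbar)\,,
\end{equation}
with $V_{g,n}=Z_{g,n}(\mathcal N_{b_1},\dots,\mathcal N_{b_n})$. These are the discrete volumes of \cite{OkuVol}, now dressed by matter loops.

\subsection{The wormhole}

Between two necks of length $b$ run $b$ Hamiltonian arcs. Modulo the Dehn twist, they are described by one of $b$ relative rotations and an element of the affine symmetric group. The number of crossings is the length of that element. Bott's formula \cite{Bott} for its generating function gives
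\begin{equation}
b\,\frac{1-q_{00}^b}{(1-q_{00})^b}\,.
\end{equation}
The closed chords form a single stack, and each of them crosses every arc once. Summing over ordered stacks gives $(1-\sum_jq_{0j}^b)^{-1}$. With $q_{0j}=e^{-\hbar\Delta_j}$ we obtain
\begin{equation}
\boxed{Z_{0,2}(\beta_1,\beta_2)=\sum_{b\ge1}b\,I_b(\beta_1/\hbar)\,I_b(\beta_2/\hbar)\,\frac{1-e^{-\hbar b}}{1-e^{-\hbar b}-\sum_{j\ge1}e^{-\hbar b\Delta_j}}}\label{worm}
\end{equation}
Without matter this is \eqref{old}. With one species, the last factor is the matter partition function that \cite{JKMS} extracted from 't Hooft diagrams. Here it follows to all orders. Its Hagedorn pole comes from the exponential number of ways to order matter and Hamiltonian chords around the neck.

\subsection{Convergence at every genus}

We now give the weights numerical values. We claim that all $Z_{g,n}$ converge absolutely if
\begin{equation}
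\boxed{\rho=\max_i\sum_j|q_{ij}|<1}\label{bound}
\end{equation}
For non-negative weights this is also necessary, because $C(X_i,X_i)=\sum_{k\ge0}(\sum_jq_{ij})^k$.

Fix an uncoloured filling geometry with $K$ crossings. Every closed chord is connected to an arc by a chain of crossings. Otherwise a neighbourhood of its cluster would have a non-contractible boundary curve of length zero. Choose a forest of crossings that connects each closed chord to an arc by a unique chain. The colours of the arcs are fixed by the boundary words.

Bound each crossing outside the forest by $\rho$. Then sum over the colours of the closed chords, starting at the leaves. Each sum contributes at most $\rho$, so the total over colourings is at most $\rho^K$. Thus $Z_{g,n}$ is dominated by the one-colour amplitude with the same word lengths and $q_{00}=\rho$.

By \eqref{main}, the one-colour amplitude is a correlator of the one-matrix model. It is computed by topological recursion \cite{Eyn,OkuVol} on the curve
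\begin{equation}
x=z+1/z\,,\qquad y\,\mathrm dx\propto(q;q)_\infty(z^2;q)_\infty(z^{-2};q)_\infty\,\frac{\mathrm dz}{z}\,,\qquad q=q_{00}\,.
\end{equation}
The recursion takes residues at $z=\pm1$, where the Laurent coefficients of $1/y$ are analytic for $|q|<1$. Its moments are therefore analytic in that disk, which proves the claim. They grow at most exponentially with the word lengths, so thermal boundaries converge as well.

At higher genus the matter rows of \eqref{bound} matter even for pure Hamiltonian insertions. For example, $Z_{1,1}(X_0^2)$ contains the terms $q_{0i}/(1-\sum_jq_{ij})$. They come from a closed chord of colour $i$ that crosses the arc once and is itself crossed once by a stack.

\subsection{Low order checks}

At first order the planar correlators fix
\begin{equation}
V=\frac12\sum_i(1+2q_{ii})X_i^2-\frac14\sum_{i,j}q_{ij}\,X_iX_jX_iX_j+O(q^2)\,.
\end{equation}
Wick contraction gives $1+\sum_jq_{ij}$ for the cylinder correlator $\av{\Tr X_i\Tr X_i}$, and $\sum_jq_{ij}$ for the genus one part of $\av{\Tr X_i^2}$. Both match the geometries with at most one closed chord crossing one arc.

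At second order, put $\sigma=\sum_jq_{0j}$. Listing the geometries on the one-holed torus gives
\begin{equation}
Z_{1,1}(X_0^2)=\sigma+\Big(\sigma^2+\sum_jq_{0j}^2+\sum_{j,k}q_{0j}q_{jk}+2q_{00}\,\sigma+2q_{00}^2\Big)+O(q^3)\,.
\end{equation}
The five terms in the bracket come from:
\begin{enumerate}
\item a simple arc crossed by a stack of two chords;
\item a simple arc crossed twice by one closed chord;
\item a chain formed by the arc and two closed chords;
\item an arc with one self-crossing, crossed once by a closed chord;
\item an arc with two self-crossings.
\end{enumerate}
For one colour the sum is $q+7q^2+\dots$. This agrees with the known volume \cite{OkuVol}, which gives
\begin{equation}
\frac{2V_{1,1}(2)}{1-q}=\frac{1}{(1-q)(q;q)_\infty^3}\sum_{k\ge1}\frac{q^k}{(1-q^k)^2}=q+7q^2+\dots
\end{equation}

\section{Concluding remarks}\label{sec:end}

We extended the chord rules to all oriented surfaces with boundary, and proved that they give the genus expansion of the q-deformed matrix model with matter. In particular every coefficient in that expansion, for monomial insertions, is a non-negative integer, although the potential has couplings of both signs. We close with what remains open.

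\begin{enumerate}
\item \textbf{The continuum action.} Our link to \eqref{action} runs through canonical quantization, namely \eqref{gram}, \eqref{trumpet} and \eqref{cut}. A derivation of \eqref{def} from the Liouville formulation, for example with the screening charges suggested in \cite{BLMPP2}, is still missing.

\item \textbf{The JT limit with matter.} At fixed $\Delta_j$, the limit $\hbar\to0$ violates \eqref{bound}. The matter factor in \eqref{worm} also differs from the determinant of a free scalar. The conjecture of \cite{JKMS} that a differently regulated model reproduces that determinant on all topologies is not addressed here.

\item \textbf{Beyond the genus expansion.} We proved convergence at each fixed genus. We make no claim about the sum over genera, the integral at finite $D$, or closed and non-orientable surfaces.
\end{enumerate}

\appendix

\section{Details on the gluing law}\label{app:cut}

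We prove \eqref{cut} by reducing it to an identity for diagrams of ribbons.

A \emph{content} $m$ is a multiset of colours. Let $P_m$ be the restriction of $P$ to words of content $m$. Suppose a word is divided into consecutive blocks of contents $m_1,m_2,\dots$. Every bijection from it factors uniquely into bijections within the blocks followed by a shuffle, and the inversions add. On such words,
\begin{equation}
P=S\,\Big(\bigotimes_kP_{m_k}\Big)\,,\qquad\text{so}\qquad S=P\,\Big(\bigotimes_kP_{m_k}^{-1}\Big)\,,\label{shuffle}
\end{equation}
where $S$ is the sum over shuffles weighted by their inversions.

\subsection{Band diagrams}

A \emph{band diagram} $B$ is a finite oriented ribbon surface made of \emph{gates} and \emph{bands}. Each end of a gate is an ordered row of \emph{ports}. Each port has a non-empty content, and the two ends of a gate have equal total content. A band joins two distinct ports of equal content. The remaining ports are \emph{free} and carry a single letter. We associate two numbers with $B$.
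\begin{enumerate}
\item Put on every port a word with the prescribed content. Assign $P$ to each gate and $P^{-1}$ to each band, evaluated on the words at its two ends, read in the same transverse direction. The sum over words is $\mathcal T(B)$. No orientation choices enter, since $P$ is symmetric and invariant under reversal.

\item A \emph{routing} is a collection of coloured unoriented paths that alternate between gates and bands without turning back, and use each port with its prescribed content. Each path either joins two free ports or is closed and primitive. Copies of a closed path form an ordered stack. A \emph{corridor} is a maximal finite stretch along which two strands run together. It begins and ends with a gate, and is \emph{crossed} if the strand entering on the left leaves on the right. Give each crossed corridor its weight $q_{ij}$. The sum over routings is $\Theta(B)$.
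\end{enumerate}
We claim that
\begin{equation}
\Theta(B)=\mathcal T(B)\,.\label{band}
\end{equation}

At each gate, let $J_{kl}$ be the content that passes from port $k$ at one end to port $l$ at the other. For a choice $J$ of these matrices at all gates, build a new diagram $B^J$. Its gates are the old bands, and its bands are the non-empty entries $J_{kl}$. The new ports at the old port $k$ are the entries $J_{kl}$, ordered by $l$. An old free port becomes a one-letter gate with a free outer end.

Routings of $B$ with given $J$ are the same as routings of $B^J$. Corridors containing more than one gate become corridors of $B^J$, crossed or not as before. Corridors consisting of one gate contribute a factor $\epsilon(J)$, the product of $q_{ij}$ over pairs of letters in $J_{kl}$ and $J_{k'l'}$ with $k<k'$ and $l>l'$. Therefore
\begin{equation}
\Theta(B)=\sum_J\epsilon(J)\,\Theta(B^J)\,.\label{step}
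\end{equation}

The number $\mathcal T$ obeys the same relation. A bijection across a gate is specified by $J$, a shuffle within each port, and a bijection for each entry $J_{kl}$. Its inversions are those of these data together with those counted by $\epsilon(J)$. Replacing the shuffles by \eqref{shuffle}, the tensor of the gate becomes
\begin{equation}
P=\sum_J\epsilon(J)\,\Big(\bigotimes_kP_{m_k}\Big)\Big(\bigotimes_{k,l}P_{J_{kl}}^{-1}\Big)\Big(\bigotimes_lP_{m_l}\Big)\,,
\end{equation}
where the middle factor also reorders the blocks from rows to columns. Each old band now carries $PP^{-1}P=P$, and each entry $J_{kl}$ carries $P^{-1}$. This is \eqref{step} for $\mathcal T$.

We induct on $\sum_\text{gates}\binom N2$, where $N$ is the number of strands in the gate. For $B^J$ this equals $\frac12\sum\binom{|m|}2$, summed over the ports of $B$. It is strictly smaller than for $B$, unless each end of every gate has a single port.

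In that remaining case, $B$ is a disjoint union of one-letter chains and cycles. A chain contributes $1$ to both sides of \eqref{band}. A cycle of content $m$ contributes to $\mathcal T$ the trace of the identity on words of content $m$. It contributes to $\Theta$ the number of ordered stacks of that content. These agree, which proves \eqref{band}.

\subsection{From shadows to band diagrams}

A shadow $\mathcal S$ defines a band diagram $B$ whose only gate is $a$. The bands are the classes of parallel pieces with both ends on the sides. The free ports are the pieces running from a side to a marked point. In the universal cover of $\Sigma'$, the pieces leaving a side are ordered by the positions of their far ends, with ties only between parallel pieces. This orders the ports. The two ends of a band are distinct ports, because no deck transformation exchanges two lifted sides.

Consider two lifted pieces with four distinct ends, counting a lifted side as one end. Whether they cross is determined by $\mathcal S$. Let $w_0$ be the product of the weights of these crossings.

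\emph{The left side of \eqref{cut}.} Every arc or closed geodesic has a unique description as a reduced sequence of pieces, cyclic in the closed case. So geometries with shadow $\mathcal S$ are exactly the routings of $B$. Crossings between lifted chords that meet no common lift of $a$ are those counted by $w_0$. If two lifted chords meet finitely many common lifts of $a$, these form a corridor. The endpoints of the chords then alternate exactly when the corridor is crossed. Infinitely many common lifts occur only for parallel copies in a stack, which do not cross. The left side is thus $w_0\,\Theta(B)$.

\emph{The right side.} A geometry $G'$ with shadow $\mathcal S$ is specified by a shuffle of the ports on each side, and by a colour-preserving bijection between the words at the two ends of each band. Two pieces sharing exactly one lifted side cross when the shuffle inverts them. Two pieces sharing both sides cross when the bijection inverts them. Apart from $w_0$, the sum therefore has a factor $S$ for each side, $P$ for each band, and $P^{-1}$ from the gluing. By \eqref{shuffle}, each band then carries $P^{-1}PP^{-1}=P^{-1}$ and the gate carries $PP^{-1}P=P$. The right side is $w_0\,\mathcal T(B)$.

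Equation \eqref{band} now gives \eqref{cut}.

\section{Details on the first self-crossing}\label{app:lasso}

This is a version of McShane's gap argument \cite{McS}. Let $a$ be a simple geodesic arc with one end on each side of the root, close to it. The loop of a geodesic lasso is not contractible, so we may assume that the inner circle does not bound a disk.

Fix a lift $\tilde r$ of the root, and let $\tilde c$ be the lift of $c$ starting there. The inner circle lifts to a line through $\tilde r$, whose stabilizer is generated by a hyperbolic deck transformation $\eta$. Along this line, the points $\eta^k\tilde r$ alternate with lifts of $a$.

The first piece of $c$ is peripheral and passes over the root exactly when it ends on a lift of $a$ beyond $\eta\tilde r$, for one of the two choices of generator. Equivalently, $\tilde c$ ends between $\eta\tilde r$ and the attracting fixed point of $\eta$, in the boundary interval not containing $\tilde r$.

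Suppose first that the lasso of $c$ selects $a$. Then $\tilde c(t_2)=\eta\,\tilde c(t_1)$ with $t_1<t_2$, for one choice of generator. A geodesic that crosses the axis of $\eta$ is disjoint from its translates, so $\tilde c$ stays on one side of the axis. Its projection to the axis is monotone, and it advances in the direction of $\eta$ because $t_1<t_2$. Since $\tilde c$ crosses $\eta\tilde c$, it ends beyond $\eta\tilde r$. This is the stated condition.

Conversely, suppose the condition holds. The surface $\Sigma'$ has convex boundary, so the inner circle and the closed geodesic homotopic to it bound an embedded annulus. The first piece of $c$ is a peripheral geodesic arc and so lies in this annulus. It passes over its own starting point, so it crosses itself. The first lasso of $c$ therefore lies in the annulus. Its loop is simple and non-contractible, and hence generates the fundamental group of the annulus. The lasso thus selects $a$.

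\end{document}
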